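# The Cost of Defining a Graph in First Order Logic Is Not Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A first order sentence *defines* a finite graph $G$ if $G$ is its only model up to isomorphism. Write $L(G)$, $D(G)$, and $W(G)$ for the least length, quantifier rank, and number of variables of such a sentence. Łuczak asked whether $D(G)$ is computable.

We prove that none of the three invariants is computable, or even approximable within any recursive function. More precisely, no algorithm separates the $n$-vertex graphs definable with three variables, one quantifier alternation, and length at most $\ell(n)$ from those with $W(G)>\varepsilon\log n$. Here $\varepsilon>0$ is an absolute constant and $\ell$ is any recursive, nondecreasing, unbounded function. Neither the number of variables nor the number of alternations can be lowered.

We also settle two questions of Pikhurko, Spencer, and Verbitsky. There is a superrecursive gap between defining a graph among finite graphs and among all graphs. For every $a$, there is a superrecursive gap between definitions with $a$ and with $a+1$ alternations.

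The proofs use graphs that certify the existence of a structure with prescribed properties, while concealing this structure from sentences with few variables.

## 1 Introduction

Consider the first order language whose variables range over vertices and whose relations are adjacency and equality. Every finite graph $G$ can be defined in this language: one lists its $n$ vertices with their adjacencies and adds that there are no others. Usually much cheaper definitions exist. The standard measures of their cost are the length, the quantifier rank, and the number of variables. Minimizing each over the sentences defining $G$ gives three graph invariants,
$$
L(G)\ \ge\ D(G)\ \ge\ W(G).
$$

A good deal is known about their range. Pikhurko, Veith, and Verbitsky [PVV] studied the worst case. Kim, Pikhurko, Spencer, and Verbitsky [KPSV] showed that $D(G)=(1+o(1))\log n$ for almost all graphs. Pikhurko, Spencer, and Verbitsky [PSV] studied the best case and proved that no recursive function of $L(G)$ bounds $n$.

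These results leave open whether the cost of a *given* graph can be found. This problem, due to Łuczak, is part of Question 6 in [PSV] and is posed for both $D$ and $W$ in the survey [PV]. It has a positive answer for two related logics. Let $D_a(G)$ be the version of $D(G)$ for sentences with at most $a$ quantifier alternations. Then $D_0$ is computable [PSV, Theorem 5.8]. With counting quantifiers, $W$ becomes the Weisfeiler–Leman dimension plus one. This is NP-hard to find [LRS], but it is computable, because only graphs of order $n$ have to be compared with $G$.

The classical simulation of a Turing machine by a sentence [Tra], carried out for graphs in [PSV], does not directly give a reduction here. Its model contains the whole computation, so it cannot be produced before the machine halts. We produce a graph in advance and let the computation determine whether the graph has a look-alike.

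Our main result is that the two classes
$$
\{G:\ G\text{ is definable with 3 variables, 1 alternation, and length}\le\ell(n)\}
\tag{1}
$$
and
$$
\{G:\ W(G)>\varepsilon\log n\}
\tag{2}
$$
are recursively inseparable, even after discarding any finite set of graphs. Here $\ell$ is an arbitrary recursive, nondecreasing, unbounded function. Thus no algorithm can tell a graph with an extremely cheap definition from one that needs, up to a constant factor, as many variables as a random graph.

It follows that $L$, $D$, $W$, and all $D_a$ with $a\ge1$ are incomputable. Moreover, if $I$ is any of them, there are no recursive $F$ and $f$ with
$$
I(G)\le F(G)\le f(I(G))\quad\text{for all }G.
$$
The property $W(G)\le k$ is undecidable for each fixed $k\ge3$, whereas for $k=2$ it is decidable.

Question 1 in [PSV] concerns the quantifier rank $D'(G)$ needed to distinguish $G$ from all other *finite* graphs, and asks whether it is ever less than $D(G)$. We obtain infinitely many graphs with
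$$
D'(G)\le\ell(n)\quad\text{and}\quad D(G)>\varepsilon\log n .
$$

Question 4 in [PSV] asks whether the invariants $D_a$ and $D$ are recursively linked. That paper separates $D_0$ from $D_3$, using the decidability of the Bernays–Schönfinkel class, a tool that is unavailable at higher levels. For *distinguishing two given graphs*, separations at all levels come from the trees of Chandra and Harel [CH]; see Berkholz, Krebs, and Verbitsky [BKV]. A defining sentence must in addition fix the degrees in such a tree. We do this without helping sentences with fewer alternations, and obtain for every $a$ infinitely many graphs with
$$
D_{a+1}(G)\le\ell(n)\quad\text{and}\quad D_a(G)>\varepsilon_a\log n .
$$

All these results follow from the Hiding Lemma of Section 4. It turns a structure with some *hidden* functions into a graph. A sentence with three variables verifies that the hidden functions exist and satisfy given conditions. Yet sentences with many more variables learn nothing else about them. We hide which of two alternatives holds: either a vector space has a prescribed dimension, or it carries a computation of a given machine that does not accept.

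The closest earlier results on finite-variable theories are due to Grohe [Gro] and Barker [Bar]. They show that complete $k$-variable theories admit no downward or upward Löwenheim–Skolem bounds that are recursive in the number of types. Our problem is different in that a finite model is given and its uniqueness is at issue.

Several ingredients of the Hiding Lemma have known sources. It is a nonlinear version of the construction of Cai, Fürer, and Immerman [CFI], and Duplicator moves a twist away from the pebbles as in [CFI, DR]. Certifying a secret by local checks on its shares is an idea from zero-knowledge proofs [IKOS], and our correction terms for products resemble those of Beaver [Bea]. Reducing the number of variables to three by making tuples into elements is a known device; see, e.g., [KT].

## 2 Background

### 2.1 Logic

Graphs are simple and undirected. The graph $G$ to be defined is finite, and $n=|G|$ is its order. Other structures may be infinite. Logarithms are binary.

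The *alternation number* of a formula in negation normal form is the largest number of changes between $\exists$ and $\forall$ along a sequence of nested quantifiers. Such a formula is *existential* if it has no $\forall$, and *universal* if it has no $\exists$. It is a *$\forall\exists$-formula* if no $\forall$ lies in the scope of an $\exists$.

A subscript $a$ on $L$ or $D$ restricts defining sentences to alternation number at most $a$. A prime on $L$, $D$, or $W$ means that $G$ need only be the unique finite model. For $a\ge1$, each of $W,D,L,W',D',L',D_a,L_a$ lies between $W'$ and $L_1$.

Our auxiliary structures have several nonempty sorts and may have function symbols. The *relational form* of such a structure has one universe, unary predicates for the sorts, and the graphs of the functions. Relational forms are axiomatized by a $\forall\exists$-sentence. On them, every quantifier-free formula of the original vocabulary has both an existential and a universal equivalent. Choosing the one that matches the nearest enclosing quantifier, we can rewrite a sentence without changing its alternation number. Lengths and numbers of variables always refer to the relational form.

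### 2.2 Computability

A machine started on the empty input *accepts*, *rejects*, or never halts. The accepting machines form a complete recursively enumerable set, which is recursively inseparable from the set of rejecting machines. We call $\ell:\mathbb N\to\mathbb N$ a *slow function* if it is general recursive, nondecreasing, and unbounded.

We recall the usual description of a computation by a table. Let $U$ be a machine with a one-way infinite tape that makes at least $e$ steps on the unary input $e\ge1$. Take an order $<$, constants $0$ and $c$, and a function $s$. For each possible table entry, that is, a tape symbol with or without a state, take a binary relation on pairs (row, cell). The universal sentence $\mathit{Tab}_U$ says the following.

- **(T1)** The order is linear with least element $0$, always $x\le s(x)$, and $x<y$ implies $x<s(x)\le y$.
- **(T2)** Every pair carries exactly one entry. Row $0$ is the initial configuration, with the head at cell $0$ and the input in the cells below $c$.
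- **(T3)** If $s(x)\ne x$, then row $s(x)$ results from row $x$ by the local transition rule. The rule is imposed at cell $0$ and at all cells $s(y)\neq y$, with missing neighbors counted as blank.
- **(T4)** If a state occurs in row $x$, then it is a halting state iff $s(x)=x$.

An *$e$-model* is a model in which $c$ has exactly $e$ predecessors. Given (T1), this is expressed by an existential sentence $\nu_e$ with two variables and length $O(e)$, which walks from $0$ to $c$ in $e$ nontrivial applications of $s$.

**Lemma 2.1.** *If $U$ halts on $e$ after $m$ steps, then $\mathit{Tab}_U$ has a unique $e$-model, the table of the computation on $\{0,\dots,m\}$. Otherwise it has no finite $e$-model, but has a countable one in which no halting state occurs.*

*Proof.* In any $e$-model, induction on $i$ shows that row $s^i(0)$ agrees with the $i$-th configuration on the cells $0,s(0),\dots$. The head is then in one of the first $i+1$ cells. By (T4), the order ends at $s^i(0)$ exactly when $U$ halts at time $i$. Conversely, the actual table, finite or indexed by $\mathbb N$, is a model. ∎

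Fix an effective coding of pairs $(T,M)$ of machines by integers $e\ge1$. Fix machines $U_1$ and $U_2$ as above which, on input $e$, simulate $T$ and $M$ respectively and have the same outcome. Let $m(e)$ be the running time of $U_1$ on $e$. If it is finite, let $R_e$ be the $e$-model of $\mathit{Tab}_{U_1}$.

**Lemma 2.2.** *Let $\ell$ be slow. Given $M$ and an integer $C$, one can effectively find the code $e$ of a pair $(T,M)$ such that $m(e)$ is finite and $\ell(m(e))\ge Ce$.*

*Proof.* If there were no such $e$, the running time of every halting $T$ would have a computable bound, and the halting problem would be decidable. We find $e$ by running all candidates in parallel. ∎

### 2.3 Symplectic spaces

Let $\mathbb F$ be the field with two elements. A *symplectic space* is a vector space over $\mathbb F$ with a nondegenerate alternating bilinear form $\langle\cdot,\cdot\rangle$. Such spaces exist in all even dimensions and in countable dimension. Together with $\mathbb F$, they are axiomatized by a $\forall\exists$-sentence. An *isometry* between subspaces is a linear bijection preserving the form.

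**Lemma 2.3.** *Let $\pi:K\to K'$ be an isometry between finite-dimensional subspaces of symplectic spaces $V$ and $V'$, with $\dim V'\ge2\dim K+2$. For every $v\in V$, the map $\pi$ extends to an isometry from $K+\mathbb Fv$ onto a subspace of $V'$. The image can be made to miss any given $p\in V'\setminus K'$.*

*Proof.* Assume $v\notin K$. The vectors $v'$ with $\langle v',\pi w\rangle=\langle v,w\rangle$ for all $w\in K$ form an affine subspace of codimension $\dim K$. It has at least $2^{\dim K+2}$ points. Send $v$ to one of them outside $K'+\mathbb Fp$. ∎

## 3 The pebble game

The $k$-pebble game is played by Spoiler and Duplicator on structures $Z$ and $Z'$, with $k$ pairs of pebbles. In each round Spoiler picks up a pair and puts one of its pebbles on an element of either structure. Duplicator puts the other on an element of the same sort in the other structure. She loses as soon as the pebbled tuples disagree on an atomic formula, in which arbitrary terms are allowed.

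We write $Z\equiv^kZ'$ if Duplicator can play forever. We write $Z\equiv_a^kZ'$ if she can do so when Spoiler changes structures at most $a$ times. The value $a=\infty$ gives $\equiv^k$. The following is standard; see [EF] and [BKV, Section 2].

**Proposition 3.1.** *If $G\equiv^k_aH$, then $G$ and $H$ satisfy the same sentences with at most $k$ variables and alternation number at most $a$. The same holds with quantifier rank at most $k$ in place of $k$ variables.*

## 4 An undecidable gap: Hiding a Turing machine

**Theorem 4.1.** *There is a rational $\varepsilon>0$ such that the following holds for every slow function $\ell$. Given a machine $M$, one can effectively construct a finite graph $G$ and a sentence $A$ true on $G$, with three variables, alternation number at most 1, and length at most $\ell(n)$. With $k=\lfloor\varepsilon\log n\rfloor$, they have these properties.*

1. *If $M$ accepts, then $A$ defines $G$.*
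2. *If $M$ rejects, then $G\equiv^kH$ for a finite graph $H$ larger than $G$.*
3. *If $M$ never halts, then $G$ is the only finite model of $A$, but $G\equiv^kH$ for an infinite graph $H$.*

By resetting $\ell$ to $0$ on an initial segment, we can also make $n$ exceed any given number.

To state our main tool, we need two notions. A *base* is a structure $S$ whose sorts include:

- a finite set $P=\{0,\dots,m\}$, $m\ge1$, with the constant $0$ and the function $s(p)=\min(p+1,m)$;
- the field $\mathbb F$, with its constants and operations;
- a symplectic space $V$, with its zero, addition, and form.

Further sorts and symbols are allowed. Let $\sigma$ be the finite vocabulary of the base.

Add to $\sigma$ finitely many *hidden* function symbols with values in $\mathbb F$ or $V$. Those with values in $\mathbb F$ serve as relations. A *hidden term* is a hidden symbol applied to $\sigma$-terms. A sentence $\forall\bar x\,\theta$ is *flat* if $\theta$ is a Boolean combination of atomic $\sigma$-formulas and formulas
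$$
\tau=1,\qquad\langle\tau,\tau'\rangle=1,\qquad\langle\tau,v\rangle=1,
\tag{3}
$$
where $\tau,\tau'$ are hidden terms and $v$ is a variable. Up to equivalence, flat sentences are closed under conjunction and disjunction. A *solution over $S$* is an interpretation $t$ of the hidden symbols that makes the sentence true.

**Lemma 4.2 (Hiding Lemma).** *Fix $\sigma$, a flat sentence $\psi$, and an integer $N$. There is an integer $d$, and a graph $G(S,t)$ for each base $S$ and each solution $t$ of $\psi$ over $S$, with the following properties.*

1. *Let $\varphi$ be a $\sigma$-sentence with at most $N$ variables and alternation number at most $a$, where $a\ge1$. Suppose that all its models are bases. Then one can effectively construct a sentence $\hat\varphi$ with three variables, alternation number at most $a$, and length at most $d|\varphi|$, such that every model of $\hat\varphi$ is isomorphic to some $G(S,t)$, and $G(S,t)\models\hat\varphi$ iff $S\models\varphi$.*
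2. *If $(S,t)\cong(S',t')$, then $G(S,t)\cong G(S',t')$.*
3. *Always $|G(S,t)|\ge|S|$. For finite $S$, the graph is computable from $(S,t)$ and has at most $|S|^d$ vertices.*
4. *Let $0\le a\le\infty$. If $S\equiv_a^{dk}S'$ and $|P|>dk$, then $G(S,t)\equiv_a^kG(S',t')$ for all solutions $t$ and $t'$.*

In Item 4, no relationship between $t$ and $t'$ is assumed. We first derive the theorem, and prove the lemma in Section 5.

### 4.1 A hidden basis

Take hidden symbols $f_0,f_1:P\to V$ and $g:P\times V\to\mathbb F$. Let $\mathit{Hit}(p,v)$ abbreviate $\langle f_0(p),v\rangle=1\vee\langle f_1(p),v\rangle=1$. The flat sentence $\psi_{\rm basis}$ is the universal closure of the following conditions.

- **(B1)** $\langle f_i(p),f_j(q)\rangle=1$ iff $i\ne j$ and $p=q$.
- **(B2)** $g(0,v)=1$ iff $\mathit{Hit}(0,v)$. If $s(p)\ne p$, then $g(s(p),v)=1$ iff $g(p,v)=1$ or $\mathit{Hit}(s(p),v)$.
- **(B3)** If $s(p)=p$ and $v\ne0$, then $g(p,v)=1$.

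**Lemma 4.3.** *The sentence $\psi_{\rm basis}$ has a solution iff $\dim V=2|P|$. Any two solutions with the same $P$ are related by an isometry of their spaces.*

*Proof.* By (B1), the vectors $f_i(p)$ form a symplectic basis of a nondegenerate subspace $K$ of dimension $2|P|$. Hence $V=K\oplus K^\perp$. Condition (B2) determines $g$, and (B3) then says that $K^\perp=0$. So the solutions correspond to the symplectic bases of $V$ indexed by $P$. ∎

### 4.2 A hidden computation

**Lemma 4.4.** *Consider a universal sentence in which hidden relations and hidden $V$-valued functions occur freely, with nesting and equality allowed. There is a flat sentence, with additional hidden symbols, that has a solution over exactly the same bases.*

*Proof.* For each hidden $V$-valued $f$, add a hidden relation $\tilde f$ and a hidden $V$-valued function $\mu_f$, subject to the flat conditions
$$
\begin{aligned}
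\tilde f(\bar x,v)=1\ &\to\ \langle f(\bar x),w\rangle=\langle v,w\rangle,\\
\tilde f(\bar x,v)=0\ &\to\ \langle\mu_f(\bar x,v),f(\bar x)\rangle\ne\langle\mu_f(\bar x,v),v\rangle .
\end{aligned}
$$
By nondegeneracy, a suitable $\mu_f$ exists iff $\tilde f$ is the graph of $f$. Now eliminate the occurrences of such functions from the original sentence, innermost first, rewriting $\forall\bar x\,\theta(f(\bar u))$ as $\forall\bar x\,\forall v\,(\tilde f(\bar u,v)=1\to\theta(v))$. ∎

Consider the bases $(R_e,V)$, in which the sort $P$ carries the structure $R_e$. Take a hidden subset $V_0\subseteq V$, hidden symbols $<',0',c',s',\dots$ on $V$ for the vocabulary of $\mathit{Tab}_{U_2}$, and a hidden function $\iota:P\to V$. Impose the following universal conditions.

- **(C1)** The set $V_0$ contains $0'$ and $c'$, is closed under $s'$, and satisfies $\mathit{Tab}_{U_2}$.
- **(C2)** The accepting state does not occur in this table.
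- **(C3)** $\iota(0)=0'$, $\iota(c)=c'$, and $\iota(s(p))=s'(\iota(p))\ne\iota(p)$ for all $p<c$.

Condition (C3) makes $V_0$ an $e$-model. Let $\psi_{\rm run}$ be the flat sentence given by Lemma 4.4. It does not depend on $e$. Lemma 2.1 yields the following.

**Lemma 4.5.** *Let $e$ code $(T,M)$, with $m(e)$ finite. If $M$ accepts, then $\psi_{\rm run}$ has no solution over any $(R_e,V)$. If $M$ rejects, it has a solution for all sufficiently large finite $V$. If $M$ never halts, it has a solution for countably infinite $V$ and for no finite $V$.* ∎

### 4.3 Proof of Theorem 4.1

Let $\psi_{\rm zero}$ say that all hidden symbols of $\psi_{\rm run}$ vanish identically. This sentence is flat, since a vector is zero iff it is orthogonal to every $v$. Put
$$
\psi=(\psi_{\rm basis}\wedge\psi_{\rm zero})\vee\psi_{\rm run}.
$$
Let $\varphi_e$ be the conjunction of $\mathit{Tab}_{U_1}\wedge\nu_e$ on the sort $P$ with the axioms for $\mathbb F$ and $V$. It has length $O(e)$, alternation number at most 1, and a number of variables bounded independently of $e$. For finite $m(e)$, its models are the bases $(R_e,V)$.

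Apply the Hiding Lemma. The constant $d$ is absolute, and $|\hat\varphi_e|\le Ce$ for an absolute $C$. Set $\varepsilon=1/(5d^2)$.

Given $M$, find $e$ by Lemma 2.2 and put $m=m(e)$. Let $S=(R_e,V)$ with $\dim V=2m+2$, and let $t$ be a solution of $\psi_{\rm basis}\wedge\psi_{\rm zero}$. Define
$$
G=G(S,t),\qquad A=\hat\varphi_e .
$$
Then $G\models A$ and $|A|\le\ell(m)\le\ell(n)$. Since $|S|=m+3+4^{m+1}\le2^{5m}$, we have $\log n\le5dm$, and therefore $dk\le m$.

Every model of $A$ has the form $G(S',t')$ with $S'=(R_e,V')$. Suppose that $M$ accepts, or that $M$ never halts and the model is finite. By Lemma 4.5, $t'$ must satisfy $\psi_{\rm basis}\wedge\psi_{\rm zero}$. Lemma 4.3 gives $(S',t')\cong(S,t)$, so the model is isomorphic to $G$. This proves Item 1 and the first half of Item 3.

Suppose now that $M$ does not accept. Choose $S'=(R_e,V')$ and a solution $t'$ of $\psi$ that satisfies $\psi_{\rm run}$. If $M$ rejects, take $V'$ finite with $|V'|>n$; otherwise take it countably infinite.

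Both spaces have dimension at least $2m+2$, and hence $S\equiv^mS'$. Indeed, Duplicator copies moves in $P$ and $\mathbb F$, and uses Lemma 2.3 to maintain an isometry between the spans of the pebbled vectors. Since $dk\le m<|P|$, the Hiding Lemma gives $G\equiv^kH$ for $H=G(S',t')$. This graph has at least $|V'|$ vertices and is finite when $V'$ is. ∎

## 5 Proof of the Hiding Lemma

We turn $\psi$ into quadratic equations and distribute a solution over a grid. All ways of distributing one solution form an orbit of a group. We then build a structure that depends only on this orbit, and finally encode it as a graph. Fix a base $S$.

### 5.1 Quadratic equations

Write $\psi=\forall\bar x\,\theta$, using only the connectives $\neg$ and $\wedge$ in $\theta$. Let $\Xi$ be the set of evaluations of $\bar x$ in $S$. We introduce the following *unknowns*:

- one for the value of each hidden symbol at each tuple of arguments, ranging over $\mathbb F$ or $V$;
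- an unknown $[\chi]_\xi\in\mathbb F$ for each subformula $\chi$ of $\theta$ and each $\xi\in\Xi$;
- one more unknown $\ast\in\mathbb F$.

For each $\xi$, with the subscript omitted, impose $\ast^2=1$, $[\theta]^2=1$, and one equation for each subformula $\chi$:

| $\chi$ | equation |
|---|---|
| $\neg\chi_1$ | $[\chi]^2+[\chi_1]^2=1$ |
| $\chi_1\wedge\chi_2$ | $[\chi]^2+[\chi_1][\chi_2]=0$ |
| atomic $\sigma$-formula | $[\chi]^2=$ its truth value at $\xi$ |
| $\tau=1$ | $[\chi]^2+\tau^2=0$ |
| $\langle\tau,\tau'\rangle=1$ | $[\chi]^2+\langle\tau,\tau'\rangle=0$ |
| $\langle\tau,v\rangle=1$ | $[\chi]^2+\ast\cdot\langle\tau,v\rangle=0$ |

Here a hidden term stands for the unknown that it names under $\xi$, and $v$ is the vector given by $\xi$. Since $x^2=x$ in $\mathbb F$, the solutions of this system correspond bijectively to those of $\psi$. We identify the two.

Let $\mathcal U$ be the vector space of all assignments to the unknowns. Let $\mathcal R=(\mathbb F^q)^\Xi$, where $q$ is the number of equations for each $\xi$. Read the first factor of every product from one assignment and the second factor from another. This gives a bilinear map $B:\mathcal U\times\mathcal U\to\mathcal R$, and the system becomes
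$$
B(t,t)=b .
$$
The $\xi$-component of $B$ involves only a list $X_\xi$ of unknowns, whose length depends only on $\psi$. The $\xi$-component of $b$ is determined by the atomic $\sigma$-formulas true at $\xi$.

### 5.2 Sharing a solution

Let $Q$ be the square grid on $P\times P$, with its unit squares filled in, and let $o=(0,0)$. Then $Q\times Q$ is a subdivided four-dimensional cube. An *$i$-chain* assigns to each $i$-dimensional cell an element of a given vector space over $\mathbb F$. The value of its boundary $\partial$ at an $(i-1)$-cell is the sum of its values at the $i$-cells containing that cell.

We need two elementary facts. Since $Q$ is connected, a 0-chain whose values sum to zero is a boundary. Since $Q\times Q$ is contractible, a 1-chain on it with zero boundary is a boundary.

For $\mathcal U$-valued chains $\alpha,\alpha'$ on $Q$, of dimensions $i$ and $j$, define an $\mathcal R$-valued $(i+j)$-chain on $Q\times Q$ by
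$$
B(\alpha,\alpha')(\kappa\times\kappa')=B(\alpha(\kappa),\alpha'(\kappa'))
$$
for $i$-cells $\kappa$ and $j$-cells $\kappa'$, and by zero elsewhere. Then
$$
\partial B(\alpha,\alpha')=B(\partial\alpha,\alpha')+B(\alpha,\partial\alpha').
\tag{4}
$$

Consider pairs $\omega=(\alpha,\beta)$, where $\alpha$ is a $\mathcal U$-valued 0-chain on $Q$ and $\beta$ is an $\mathcal R$-valued 1-chain on $Q\times Q$. Such a pair is a *sharing* if
$$
\partial\beta+B(\alpha,\alpha)=b\cdot(o,o).
\tag{5}
$$
Let $\Gamma$ consist of the pairs $(r,u)$, where $r$ is a $\mathcal U$-valued 1-chain on $Q$ and $u$ is an $\mathcal R$-valued 2-chain on $Q\times Q$. Define
$$
(r,u)(r',u')=\bigl(r+r',\ u+u'+B(r',r)\bigr),
\tag{6}
$$
$$
(\alpha,\beta)\cdot(r,u)=\bigl(\alpha+\partial r,\ \beta+B(r,\alpha)+B(\alpha+\partial r,r)+\partial u\bigr).
\tag{7}
$$

Let $t$ be a solution, $z$ a vertex of $Q$, and $\gamma$ an $\mathbb F$-valued 1-chain on $Q\times Q$ with $\partial\gamma=(z,z)+(o,o)$. Then
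$$
\omega(t,z,\gamma)=(t\cdot z,\ b\cdot\gamma)
$$
is a sharing. It depends on $t$ only at the single vertex $z$.

**Lemma 5.1.**

1. *$\Gamma$ is a group, and (7) is a right action preserving $\partial\beta+B(\alpha,\alpha)$.*
2. *Every sharing lies in the orbit of $\omega(t,o,0)$ for some solution $t$.*
3. *If $\delta$ is a path in $Q$ from $z$ to $z'$, then*
$$
\omega(t,z,\gamma)\cdot(t\cdot\delta,0)=\omega(t,\ z',\ \gamma+\delta\times z+z'\times\delta).
$$

*Proof.* 1) Associativity follows from bilinearity. The identity is $(0,0)$, and the inverse of $(r,u)$ is $(r,u+B(r,r))$. Compare acting by $(r,u)$ and then $(r',u')$ with acting by $(r+r',u+u')$. The first components agree. The second components differ by
$$
B(r',\partial r)+B(\partial r',r)=\partial B(r',r),
$$
as (6) requires. By (4), acting by $(r,u)$ changes $\partial\beta$ by
$$
B(\partial r,\alpha)+B(\alpha+\partial r,\partial r)=B(\alpha+\partial r,\alpha+\partial r)+B(\alpha,\alpha).
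$$

2) Put $t=\sum_z\alpha(z)$. Summing (5) over all vertices gives $B(t,t)=b$. Choose $r$ with $\partial r=\alpha+t\cdot o$. Acting by $(r,0)$ gives a sharing $(t\cdot o,\beta')$, for which (5) says that $\partial\beta'=0$. Write $\beta'=\partial u$ and act by $(0,u)$.

3) Substitute into (7) and use $B(t,t)=b$. ∎

### 5.3 Windows and frames

Pairs $\omega$ and elements of $\Gamma$ are specified by their values at *coordinates*. The coordinates of $\alpha$ and $r$ are the pairs $(x,\kappa)$, where $x$ is an unknown and $\kappa$ is, respectively, a vertex or an edge of $Q$. The coordinates of $\beta$ and $u$ are the pairs $(\xi,\kappa)$, where $\xi\in\Xi$ and $\kappa$ is, respectively, an edge or a square of $Q\times Q$.

Call a set $J$ of coordinates *closed* if formulas (6) and (7), evaluated at a coordinate in $J$, refer only to coordinates in $J$. Intersections of closed sets are closed. For closed $J$, the restrictions of elements of $\Gamma$ to $J$ form a quotient group $\Gamma_J$. It acts on the restrictions $\omega|_J$.

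A *window* is a triple $w=(\xi,z_1,z_2)$, where $\xi\in\Xi$ and $z_1,z_2$ are vertices of $Q$, called its *centers*. We identify $w$ with the set of the following coordinates:

- all $(x,\kappa)$ such that $x\in X_\xi$ and $\kappa$ contains $z_1$ or $z_2$;
- all $(\xi,\kappa)$ such that $\kappa$ contains $(z_1,z_2)$.

Windows are closed. Indeed, the value of a boundary at a cell refers only to cells containing it. The $\xi$-component of $B$ at $\kappa\times\kappa'$ refers only to $(x,\kappa)$ and $(x,\kappa')$ with $x\in X_\xi$.

For the same reasons, the $\xi$-component of (5) at $(z_1,z_2)$ involves only coordinates in $w$. We call it the *equation of $w$*. By Lemma 5.1, the action of $\Gamma_w$ preserves it.

Given a sharing $\omega$, we expand $S$ to a structure $Y(\omega)$ with one new sort. Its elements, called *frames*, are the pairs $(w,g)$ with $w$ a window and $g\in\Gamma_w$. For $y=(w,g)$ and $y'=(w',g')$, the structure records the *window*, the *label*, and the *difference*:
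$$
\mathrm{win}(y)=w,\qquad\lambda(y)=\omega|_w\cdot g,\qquad\Delta(y,y')=g^{-1}g'\in\Gamma_{w\cap w'} .
$$
Here and below, restrictions to the common coordinates are understood. The element $g$ itself is not recorded. Consequently, for every $h\in\Gamma$,
$$
(w,g)\mapsto(w,h^{-1}g)\quad\text{is an isomorphism }Y(\omega)\to Y(\omega\cdot h)\text{ fixing }S.
\tag{8}
$$
We put $Y(S,t)=Y(\omega(t,o,0))$.

These data fit a finite vocabulary that does not depend on $S$. A window is a tuple of elements of $S$ of fixed length. Its coordinates occupy a fixed list of *slots*. A slot specifies a position in the list $X_\xi$, or $\xi$ itself, together with a cell given by its directions from $z_1$, $z_2$, or $(z_1,z_2)$. Slots that point outside the grid hold zero, and slots that name the same coordinate hold the same value. The difference $\Delta(y,y')$ is stored in the slots of $w$, with zero at coordinates outside $w'$.

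Thus $\mathrm{win}$, $\lambda$, and $\Delta$ are finite lists of functions with values in $S$. Each frame $(w,g)$ has a *code*, a tuple of some fixed length $d_0$ over $S$.

Whether a slot points outside the grid is a quantifier-free property of the window. So is whether two slots, of one window or of two, name the same coordinate: one compares arguments of unknowns, and compares grid positions using $0$ and $s$. Hence being a code is a quantifier-free property. So are the equation of a window and all identities between local products, inverses, and actions used below.

### 5.4 Axioms

Let $\Psi$ say that the slots are filled as just described, and that the following hold for all frames $y,y',y''$ with windows $w,w',w''$.

- **(F1)** Every window has a frame. For each $y$ and each $g\in\Gamma_w$, exactly one frame $\tilde y$ with window $w$ has $\Delta(y,\tilde y)=g$.
- **(F2)** $\Delta(y,y')\Delta(y',y'')=\Delta(y,y'')$ on $w\cap w'\cap w''$.
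- **(F3)** $\lambda(y')=\lambda(y)\cdot\Delta(y,y')$ on $w\cap w'$.
- **(F4)** $\lambda(y)$ satisfies the equation of $w$.

This is a $\forall\exists$-sentence depending only on $\sigma$ and $\psi$.

**Lemma 5.2.** *Up to isomorphism fixing $S$, the expansions of a base $S$ that satisfy $\Psi$ are exactly the structures $Y(S,t)$.*

*Proof.* Each $Y(\omega)$ satisfies $\Psi$ by construction. Conversely, take a model of $\Psi$ over $S$. We first assign to each frame $y$ an element $g(y)\in\Gamma_{\mathrm{win}(y)}$ so that
$$
g(y)\Delta(y,y')=g(y')\quad\text{on all common coordinates.}
\tag{9}
$$

Let $j$ be an $r$-coordinate that belongs to some window. Choose a frame $y_j$ whose window contains it. For every frame $y$ whose window contains $j$, put $g(y)_j=\Delta(y_j,y)_j$. Multiplication at $j$ is addition, so (F2) gives (9) at $j$.

Now let $i=(\xi,\kappa)$ be a $u$-coordinate. Let $J$ consist of $i$ and the $r$-coordinates to which (6) refers at $i$. This set is closed and lies in every window that contains $i$. Choose a frame $y_i$ with such a window. Let $h_i\in\Gamma_J$ agree with $g(y_i)$ at the $r$-coordinates and be zero at $i$. For every $y$ whose window contains $i$, put
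$$
g(y)_i=\bigl(h_i\Delta(y_i,y)\bigr)_i .
$$
Since (9) already holds at the $r$-coordinates, we have $g(y)=h_i\Delta(y_i,y)$ on all of $J$. Now (F2) gives (9) at $i$.

By (9) and (F1), the map $y\mapsto g(y)$ is a bijection from the frames with window $w$ onto $\Gamma_w$. By (9) and (F3), the local assignments $\lambda(y)\cdot g(y)^{-1}$ agree wherever they overlap. They therefore combine into one pair $\omega$, with zero at any coordinates that lie in no window. By (F4), this pair satisfies the equation of every window, so it is a sharing.

Thus $y\mapsto(\mathrm{win}(y),g(y))$ is an isomorphism onto $Y(\omega)$. Lemma 5.1(2) and (8) complete the proof. ∎

### 5.5 Duplicator's strategy

**Lemma 5.3.** *If $S\equiv_a^{d_0k}S'$ and $|P|>2k$, then $Y(S,t)\equiv_a^kY(S',t')$ for all solutions $t,t'$.*

*Proof.* Every element of $P$ is the value of a closed term. So both bases have the same grid, and a winning strategy on the bases copies all moves in $P$.

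Call a vertex of $Q$ *free* for a set of frames if neither its row nor its column contains a center of one of their windows. As $|P|>2k$, any $k$ frames leave a free vertex. Two free vertices are joined by a path that avoids these centers: follow the row of the first and then the column of the second.

Duplicator maintains identifications of the two structures with
$$
Y(\omega(t,z,\gamma))\quad\text{and}\quad Y(\omega(t',z,\gamma)),
$$
with the same $z$ and $\gamma$, subject to two conditions.

- The pebbled base elements and the codes of the pebbled frames form a position reached by her winning strategy on $S$ and $S'$. Each pebble uses at most $d_0$ pebbles of that game.
- The vertex $z$ is free for the pebbled frames.

Initially $z=o$ and $\gamma=0$.

These conditions imply that she has not lost. For a pebbled frame $(w,g)$, the vertex $z$ is not a center of $w$. Hence
$$
\lambda(w,g)=(0,\ b\cdot\gamma)|_w\cdot g,
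$$
which does not involve $t$. Corresponding frames have the same centers and the same relevant components of $b$. So every entry of a window, label, or difference of pebbled frames is given by the same $\sigma$-term in the codes on both sides. Equality of frames is equality of codes, and no function takes frames as values. Therefore the pebbled tuples satisfy the same atomic formulas.

A move on a base element is answered by the strategy on the bases. Suppose that Spoiler picks up a pair and places a pebble on a frame. Duplicator chooses $z'$ free for this frame and for those that remain pebbled. She joins $z$ to $z'$ by a path $\delta$ that avoids the centers of the latter frames.

She now changes the identifications by (8), using $(t\cdot\delta,0)$ on one side and $(t'\cdot\delta,0)$ on the other. By Lemma 5.1(3), both sides acquire the vertex $z'$ and the same new chain $\gamma$. Both group elements restrict to the identity on the windows of the frames that remained pebbled, so the codes of these frames do not change.

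Finally, she reads off the code of Spoiler's frame in the new identification. She submits its entries, one by one, to her strategy on the bases. The answers form the code of a frame with the same centers, and she pebbles that frame. Both conditions are restored. The simulated Spoiler changes structures only when the real one does. ∎

### 5.6 From structures to graphs

**Lemma 5.4.** *Fix a finite relational vocabulary with arities at most $N$, where $N\ge2$. Each structure $Z$ can be assigned a graph $\mathrm{Gr}(Z)$, in a way that respects isomorphisms, so that the following hold.*

1. *The class of graphs isomorphic to some $\mathrm{Gr}(Z)$ is axiomatized by a $\forall\exists$-sentence with three variables.*
2. *Each sentence $\varphi$ with at most $N$ variables translates effectively into a three-variable sentence $\varphi^\circ$ of length $O(|\varphi|)$ and no larger alternation number, such that $Z\models\varphi$ iff $\mathrm{Gr}(Z)\models\varphi^\circ$.*
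3. *$|\mathrm{Gr}(Z)|\ge|Z|$. For finite $Z$, the graph is computable and has $O(|Z|^N)$ vertices.*
4. *If $Z\equiv_a^{Nk}Z'$, then $\mathrm{Gr}(Z)\equiv_a^k\mathrm{Gr}(Z')$.*

*Proof.* The *core* of the graph has three kinds of vertices: *points* $z\in Z$, *tuples* $\bar z\in Z^N$, and *links* $(\bar z,i)$ with $1\le i\le N$. The link $(\bar z,i)$ is adjacent to $\bar z$ and to $z_i$. Give all points one color, color links by their index, and color tuples by the set of atomic formulas in $x_1,\dots,x_N$ that they satisfy. Number the possible colors $1,\dots,h$.

To represent the colors, add a *palette*. It consists of a path $s_1\dots s_{h+1}$, a path $s_ju_jv_j$ for each $j\le h$, two vertices forming a triangle with $s_1$, and two leaves attached to $s_{h+1}$. Join $v_j$ to all core vertices of color $j$. The resulting uncolored graph is $\mathrm{Gr}(Z)$.

Item 3 is clear. Item 4 holds because a vertex is specified by its kind and at most $N$ elements of $Z$, and atomic formulas on these elements determine equality and adjacency.

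Extend the coloring to the palette. The two added triangle vertices share a new color, as do the two leaves. Every other palette vertex gets its own color. We claim that each color class is defined in all graphs $\mathrm{Gr}(Z)$ by an existential three-variable formula.

The core is bipartite, its color classes are independent, and each core vertex has exactly one neighbor in the palette. Hence the graph has only one triangle. The vertex $s_1$ is the only vertex on it with two distinct nonadjacent neighbors. The other two are the vertices on a triangle that differ from $s_1$.

Once a class of known size one or two has an existential three-variable definition, so does its complement: say that the class has that many members different from $x$. We may therefore speak existentially of *new* vertices, those outside the classes defined so far. For $j=1,\dots,h$, define in turn:

- $s_{j+1}$, as the new neighbor of $s_j$ that has two new neighbors;
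- $u_j$, as the remaining new neighbor of $s_j$;
- $v_j$, as the new neighbor of $u_j$.

The leaves are then the new neighbors of $s_{h+1}$, and core color $j$ consists of the new neighbors of $v_j$. This proves the claim. As the colors partition the vertices, every union of colors has both an existential and a universal definition.

Let $\pi_i(x,z)$ say that $z$ is a point joined to $x$ by a link of index $i$. Put
$$
E_{ij}(x,y)\ =\ \exists z\,\bigl(\pi_i(x,z)\wedge\pi_j(y,z)\bigr).
$$
Reusing variables, we make both formulas existential with three variables. The following axioms describe the colored graphs.

- **(G1)** Adjacency is symmetric and irreflexive. The palette classes have the prescribed sizes, and all adjacencies involving them are as prescribed.
- **(G2)** Every core edge joins a link to a point or a tuple. Each link is adjacent to exactly one point and exactly one tuple. Each tuple has exactly one link of each index.
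- **(G3)** There is a tuple. Tuples $x,y$ with $\bigwedge_iE_{ii}(x,y)$ are equal. For every tuple $x$, point $z$, and index $i$, some tuple $y$ satisfies $\pi_i(y,z)\wedge\bigwedge_{j\ne i}E_{jj}(x,y)$.
- **(G4)** The color of a tuple $x$ contains $x_i=x_j$ iff $E_{ij}(x,x)$. If tuples $x,y$ satisfy $\bigwedge_lE_{i_lj_l}(x,y)$, then the color of $x$ contains $R(x_{i_1},x_{i_2},\dots)$ iff that of $y$ contains $R(x_{j_1},x_{j_2},\dots)$.

By (G2) and (G3), tuples correspond bijectively to $N$-tuples of points. By (G4), their colors come from a structure on the points. All these axioms are $\forall\exists$-sentences with three variables.

Substitute the existential definitions for the colors, treating a negated color as the union of the others. Add that every vertex satisfies exactly one of these definitions. The result is still a three-variable $\forall\exists$-sentence. In any model of it the definitions give a coloring that satisfies (G1)–(G4). This proves Item 1.

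For Item 2, translate each formula $\chi(x_1,\dots,x_N)$ in negation normal form into a formula $\chi^\circ(x)$ about a tuple vertex. Conjunctions and disjunctions are kept. The formula $\exists x_i\chi$ becomes
$$
\exists y\,\Bigl(y\text{ is a tuple}\ \wedge\ \bigwedge_{j\ne i}E_{jj}(x,y)\ \wedge\ \chi^\circ(y)\Bigr),
$$
and $\forall x_i$ is treated dually. For outermost quantifiers the conditions $E_{jj}$ are omitted. A literal becomes a union of colors, written existentially or universally to match the nearest enclosing quantifier. No alternation is added. ∎

### 5.7 Completing the proof

Increase $N$ so that it bounds the arities in the relational form of $Y(S,t)$, as well as the numbers of variables in $\Psi$ and in the axioms of relational forms. Put
$$
G(S,t)=\mathrm{Gr}(Y(S,t)).
$$
To obtain $\hat\varphi$, conjoin those axioms with $\Psi$ and $\varphi$, where the quantifiers of $\varphi$ range over the sorts of the base. Translate this conjunction by Lemma 5.4(2), and add the sentence from Lemma 5.4(1).

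Item 1 of the Hiding Lemma follows from Lemma 5.2. Item 2 holds because every step of the construction respects isomorphisms. Item 3 follows from Lemma 5.4(3), since there are at most $|S|^{d_0}$ frames. Item 4 follows from Lemmas 5.3 and 5.4(4). A sufficiently large $d$ serves for all four. ∎

## 6 Consequences of the gap

### 6.1 The cost of a definition cannot be approximated

**Theorem 6.1.** *Let $I$ be an integer-valued graph invariant with $W'\le I\le L_1$. There are no computable $F$ and general recursive $f$ such that*
$$
I(G)\le F(G)\le f(I(G))\quad\text{for all }G.
$$
*In particular, $L,D,W,L',D',W'$, and $D_a,L_a$ for $a\ge1$, are incomputable.*

*Proof.* Suppose that $F$ and $f$ exist. We may assume that $f$ is strictly increasing. Let $\ell(n)$ be the largest $j$ with $f(j)\le\varepsilon\log n$, or $0$ if there is none. Apply Theorem 4.1 with this slow function.

If $M$ accepts, then $I(G)\le|A|\le\ell(n)$, and so $F(G)\le\varepsilon\log n$. If $M$ rejects, then $F(G)\ge W'(G)>\varepsilon\log n$ by Proposition 3.1. Thus $F$ separates accepting machines from rejecting ones, which is impossible. ∎

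The restriction $a\ge1$ is necessary, as $D_0$ is computable [PSV, Theorem 5.8]. Since $W(G)\le3$ in the accepting case, Theorem 4.1 also rules out a computable $F$ with $W\le F\le(\varepsilon/3)\,W\log n$ on all large graphs.

### 6.2 Definability with three variables is undecidable

**Theorem 6.2.** *For each fixed $k\ge3$, the set $\{G:W(G)\le k\}$ is a complete recursively enumerable set. For $k=2$ it is decidable.*

*Proof.* A sentence defines $G$ iff it is equivalent to the explicit description of $G$. By the completeness theorem, the set is therefore recursively enumerable. For $k\ge3$, apply Theorem 4.1 with $n$ so large that $\varepsilon\log n\ge k$. Then $W(G)\le k$ iff $M$ accepts.

The case $k=2$ follows from known results. From $G$ one can compute a two-variable sentence $A_G$ that axiomatizes its two-variable theory (the Scott sentence; see [DLW, EF]). Then $W(G)\le2$ iff $A_G$ defines $G$. Graphs of order at most $n$ can be inspected directly. The existence of a larger model is the satisfiability of $A_G\wedge\exists^{\ge n+1}x\,(x=x)$, and satisfiability in two-variable logic with counting is decidable [GOR]. ∎

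### 6.3 $D'(G)$ and $D(G)$ are not recursively related

**Theorem 6.3.** *For every slow $\ell$ there are infinitely many graphs $G$ with*
$$
W'(G)\le3,\qquad D'(G)\le L'(G)\le\ell(n),\qquad D(G)\ge W(G)>\varepsilon\log n .
$$
*Hence no general recursive $f$ satisfies $D(G)\le f(D'(G))$ for all $G$.*

*Proof.* Apply Theorem 4.1 to a machine that never halts, with $n$ arbitrarily large. For the last assertion, choose $\ell$ from $f$ as in the proof of Theorem 6.1. ∎

## 7 Quantifier alternations: A superrecursive gap at every level

**Theorem 7.1.** *For every $a\ge0$ there is a rational $\varepsilon_a>0$ such that, for every slow $\ell$, infinitely many graphs $G$ have both of the following properties.*

1. *$G$ is defined by a sentence with three variables, alternation number at most $a+1$, and length at most $\ell(n)$.*
2. *Every sentence with alternation number at most $a$ that defines $G$ has more than $\varepsilon_a\log n$ variables and quantifier rank more than $\varepsilon_a\log n$.*

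Choosing $\ell$ as in the proof of Theorem 6.1, we obtain the following.

**Corollary 7.2.** *For no $a$ is $D_a(G)$ bounded by a general recursive function of $D_{a+1}(G)$, or of $D(G)$.* ∎

For the proof of the theorem, put $h=a+2$. We use trees in the style of [CH], whose degrees are fixed by a hidden basis.

### 7.1 Trees over a vector space

Add to the base $(R_e,V)$ a sort of *nodes*. It carries predicates for the depths $0,\dots,h$, a parent function, a predicate for *marked* leaves, and a binary function $\mathrm{diff}$ with values in $V$. A $\forall\exists$-sentence says the following.

- **(S1)** The nodes form a rooted tree with all leaves at depth $h$. The parent function fixes the root. Only leaves are marked.
- **(S2)** If $x,y,z$ are children of one node, then $\mathrm{diff}(x,y)+\mathrm{diff}(y,z)=\mathrm{diff}(x,z)$. For each such $x$ and each $v\in V$, exactly one child $y$ of that node has $\mathrm{diff}(x,y)=v$. On all other pairs, $\mathrm{diff}$ is zero.

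Thus, choosing any child of a node as the origin identifies its children with $V$, and $\mathrm{diff}$ becomes addition.

Call a leaf *true* if it is marked. Call an inner node *true* if none of its children is true. We add two more conditions.

- **(S3)** No node has two true children.
- **(S4)** The root is true.

Truth at height $j$ is expressed by a formula with $j$ alternating quantifiers, beginning with $\forall$. Hence (S3) and (S4) have alternation number at most $h-1=a+1$.

Under (S1)–(S3), all children of a true node are false, and a false inner node has exactly one true child. By induction on the height, the truth value of the root determines the tree up to an isomorphism fixing $V$. Let $m=m(e)$ and $\dim V=2m+2$. Denote the base with a true root by $S_1$, and the base with a false root by $S_0$.

### 7.2 Duplicator's strategy

**Lemma 7.3.** *If $h(k+1)\le m$, then $S_1\equiv_a^kS_0$.*

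*Proof.* For a sequence $\bar p$ of at most $h$ vectors, define a tree $\mathcal T(\bar p)$. Its nodes are all sequences of at most $h$ vectors, and $\mathrm{diff}$ of two children of a node is the sum of their last entries. Assign truth values as follows.

- The prefixes of $\bar p$ are alternately true and false, with $\bar p$ itself true.
- A node that is not a prefix of $\bar p$, but whose parent is, is false.
- Any other node is true iff its parent is false and its last entry is $0$.

Mark the true leaves. These values obey the definition of truth and (S3). So $\mathcal T(\bar p)$ is the tree of $S_1$ if $\bar p$ has even length, and the tree of $S_0$ otherwise.

Duplicator plays in stages $i=0,1,\dots,h-1$. At stage $i$, one base is *active*, and its tree is identified with $\mathcal T(p_1,\dots,p_i)$. The other is *passive*, with tree $\mathcal T(p'_1,\dots,p'_{i+1})$. In the active base, let $K$ be the span of $p_1,\dots,p_i$, the pebbled vectors, and the entries of the pebbled nodes. She maintains an isometry $\pi:K\to K'$ such that
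$$
\pi(p_j)=p'_j\ \text{ for }j\le i,\qquad p'_{i+1}\notin K' .
$$
Applied entrywise to nodes, and as the identity to $P$ and $\mathbb F$, this map must take each pebbled element to its partner. Throughout, $\dim K\le h(k+1)\le m$, so Lemma 2.3 applies. Initially $S_1$ is active, $K=0$, and $p_1'\ne0$.

Such a position is not lost. The only point to check is that $\pi$ preserves marks. Let $\bar v\in K^h$ be a leaf. Since $p'_{i+1}\notin K'$, the branches to $\bar v$ and $\pi\bar v$ leave the respective distinguished paths at the same depth, which is at most $i+1$. At that depth both nodes are false. Below it, truth depends only on which entries are zero, and $\pi$ preserves this.

When a pair of pebbles is picked up, Duplicator restricts $\pi$ accordingly. If Spoiler moves in the active base, she extends $\pi$ to the new vectors by Lemma 2.3, keeping $p'_{i+1}$ outside the image, and answers according to $\pi$.

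If Spoiler chooses the passive base, she first passes to the next stage. She extends $\pi^{-1}$ to $p'_{i+1}$ and calls its image $p_{i+1}$. Then $p_{i+1}\notin K$. She chooses $p_{i+2}\notin K+\mathbb Fp_{i+1}$. Adding $p_{i+2}$ to the $(i+2)$-nd entry of every proper descendant of $(p_1,\dots,p_{i+1})$ is an isomorphism
$$
\mathcal T(p_1,\dots,p_i)\to\mathcal T(p_1,\dots,p_{i+2}).
$$
It moves no pebbled node, because $p_{i+1}\notin K$. After this change of identification, the conditions of stage $i+1$ hold with the roles of the bases exchanged. She now answers as before.

Spoiler chooses the passive base at most $a+1$ times: possibly in the first round, and then once for each change of structure. So a change of stage occurs only when $i\le a$, that is, when $i+2\le h$, as the construction requires. ∎

*Proof of Theorem 7.1.* Apply the Hiding Lemma to $\psi_{\rm basis}$ and the vocabulary of this section. Let $\varphi$ be the conjunction of (S1)–(S4) with the sentence $\varphi_e$ of Section 4.3. Its number of variables is bounded independently of $e$, so $|\hat\varphi|\le Ce$ with $C$ depending only on $a$. Lemma 2.2, applied with any $M$ and arbitrarily large constants, gives codes $e$ with $Ce\le\ell(m)$ and $m=m(e)$ arbitrarily large.

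Let $t$ be a solution of $\psi_{\rm basis}$, and put $G=G(S_1,t)$ and $H=G(S_0,t)$. By Lemma 4.3 and the uniqueness of the tree, all pairs consisting of a model of $\varphi$ and a solution over it are isomorphic. Hence $\hat\varphi$ defines $G$. This proves Item 1.

Since $S_0$ violates (S4), the graph $H$ does not satisfy $\hat\varphi$, so $H\not\cong G$. Lemma 7.3 and the Hiding Lemma give $G\equiv_a^kH$ whenever $h(dk+1)\le m$. On the other hand, $\log n\le d\log|S_1|=O(m)$, with a constant depending only on $a$. Item 2 now follows from Proposition 3.1. ∎

## 8 Open questions

**1.** Can $\varepsilon\log n$ in Theorem 4.1 be replaced by a faster growing function? The logarithm arises because a space of dimension $\Theta(k)$ has $2^{\Theta(k)}$ vectors. Is there an algorithm that separates $W(G)\le3$ from $W(G)\ge n^{\delta}$, for each fixed $\delta>0$ and large $n$?

**2.** Question 6 in [PSV] also asks whether the succinctness function $q(n)=\min_{|G|=n}D(G)$ is non-recursive. Theorem 6.1 does not settle this, since our construction controls only one graph of a given order.

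**3.** Is $D(G)$ computable when $G$ is restricted to planar graphs?
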